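\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}

\title{Perpetual Self-Focusing of Repulsive Plasmas without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Vlasov--Poisson system with one species of charge and show
that the optimal decay rates of spherically-symmetric plasmas can fail once the symmetry is
removed. For some $p>3$ and $\beta>0$ we construct a compactly supported datum in $L^p$, of
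class $C^1$ away from one point, whose electric field is $C^1$ in space and has supremum at
least $c(1+t)^{-2+\beta}$ at all times. Free transport of the same datum gives the rate
$t^{-2}$, so the slow decay is caused by the repulsion itself. The supremum of the density
decays exactly like $t^{-2}$, and the limit of the spatial average does not belong to $L^3$.
For classical solutions with fixed initial support, the constant in the conjectured $t^{-3}$
bound on the density must grow faster than linearly in $\|f_0\|_\infty$. The plasma emits an
infinite sequence of non-radial shells, each of which acts as a lens on the later ones.
Whether every bounded datum decays at the optimal rate remains open.
\end{abstract}

\section{Introduction}

A cloud of identical charges, with collisions and magnetic effects ignored, is governed by the
Vlasov--Poisson system
\begin{equation}\tag{VP}\label{VP}
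\left\{\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
&\rho(t,x)=\int_{\R^3} f(t,x,v)\,dv,\\
&E(t,x)=\int_{\R^3}\Gamma(x-y)\rho(t,y)\,dy,\qquad \Gamma(x)=\frac{x}{|x|^3}.
\end{aligned}\right.
\end{equation}
The distribution $f\ge0$ depends on time $t\geq 0$, position $x\in\R^3$ and velocity
$v\in\R^3$, and its initial value is $f_0$. It is constant along the characteristics
\[
\dot\mcX=\mcV,\qquad \dot\mcV=E(t,\mcX),
\]
whose flow preserves Lebesgue measure.

Data in $C^1_c(\R^6)$ launch global classical solutions \cite{LP,Pf,Sch}; see \cite{Rein} for
a survey. Since all forces are repulsive, one expects these solutions to spread as quickly as
free particles do, that is,
\begin{equation}\label{rates}
\|E(t)\|_\infty\le C(1+t)^{-2},\qquad \|\rho(t)\|_q\le C(1+t)^{-3+\frac3q}.
\end{equation}
This holds for small data \cite{BD}, for which modified scattering is also known
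\cite{CK,IPWW}. For large spherically-symmetric data, Horst \cite{Horst} proved decay of the
field and density. Pankavich \cite{Pan} then obtained \eqref{rates} with matching lower
bounds, together with limiting velocities and, for angular momenta bounded below, a $C^1$ limit
of the spatial average of $f$.

Much less is known without symmetry. The field satisfies $\|E(t)\|_2\le Ct^{-1/2}$
\cite{IR,Per}, and Wang \cite{Wang2} recently showed that the velocity support stays bounded.
The known pointwise rates for the field \cite{Wang1,Yang} are far from \eqref{rates}, although
a sufficiently fast rate would imply modified scattering \cite{Pan2}. In the opposite
direction, Ben-Artzi, Calogero and Pankavich \cite{BCP} constructed symmetric solutions that
concentrate strongly at a finite time, but these obey \eqref{rates} eventually.

Here we test \eqref{rates} in a class where the linear theory predicts it. Let
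$f_0\in L^p(\R^6)$ have compact support. Under free transport, the velocities present at a
point at time $t$ fill a set of volume $O(t^{-3})$. H\"older's inequality then gives the second
estimate in \eqref{rates} for $1\le q\le p$; compare \cite{CP}. If $p>3$, the first estimate
follows as well, because
\[
\|E\|_\infty\le C\|\rho\|_1^{1-2p'/3}\|\rho\|_p^{2p'/3}.
\]
Our main result shows that both predictions are false for the nonlinear system.

\begin{theorem}\label{T1}
There are $p>3$, $\beta>0$, $c,C>0$, and a nonnegative
$f_0\in L^p(\R^6)\cap C^1(\R^6\setminus\{0\})$ supported in $\{|x|\le2,\ |v|\le3\}$, with the
following property. The system \eqref{VP} has a global solution with datum $f_0$, for which
$E$ and $\nabla_xE$ are continuous, and for all $t\ge0$ and $q\in[1,\infty]$
\[
\begin{gathered}
\sup_{|x|\ge2}|E(t,x)|\ge c(1+t)^{-2+\beta},\\
\|\rho(t)\|_q\ge c(1+t)^{-2+\frac{3\beta}{q}},\\
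\|\rho(t)\|_\infty+\|\nabla_xE(t)\|_\infty\le C(1+t)^{-2}.
\end{gathered}
\]
\end{theorem}

Thus the field estimate in \eqref{rates} fails by a power of $t$, and so does the density
estimate for every $q>3-3\beta$. The solution is $C^1$ away from the stationary characteristic
$(x,v)=(0,0)$. Its density is bounded, and by Loeper's theorem \cite{Loeper} it is the only
solution with this datum whose density is bounded on bounded time intervals.

The focusing also leaves a permanent mark on the velocity distribution. Under free transport
the spatial average is independent of time and belongs to $L^p$. This is no longer so.

\begin{theorem}\label{T2}
For the solution in Theorem \ref{T1}, the velocity of every characteristic in the support of
$f$ has a limit as $t\to\infty$. The spatial average $\int f(t,x,\cdot)\,dx$ converges weakly
to a measure $\mu$ which satisfies
\[
\mu(\{|v|\le r\})\ge c\,r^{2-\beta},\qquad 0<r\le1.
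\]
In particular, $\mu$ does not belong to $L^3(\R^3)$.
\end{theorem}

Finally, the construction separates symmetric from general solutions within the classical
class $C^1_c$.

\begin{theorem}\label{T3}
Consider nonnegative data in $C^1_c(\R^6)$ supported in $\{|x|\le2,\ |v|\le3\}$.
\begin{enumerate}
\item Every spherically-symmetric solution satisfies $|E(t,x)|\le192\,t^{-2}$ for $|x|\ge2$,
whatever the size of $f_0$.
\item There are data $f_0^n$, bounded in $L^p$ and with $\|f_0^n\|_\infty\to\infty$, and times
$t_n\to\infty$ such that
\[
t_n^2\sup_{|x|\ge2}|E^n(t_n,x)|\ge c\|f^n_0\|_\infty^{\beta},\qquad
t_n^3\|\rho^n(t_n)\|_\infty\ge c\|f_0^n\|_\infty^{1+3\beta}.
\]
\end{enumerate}
\end{theorem}

Hence the free estimate $\|\rho(t)\|_\infty\le C\|f_0\|_\infty t^{-3}$, with $C$ depending only
on the initial support, is false for classical solutions of \eqref{VP}.

These results do not decide whether \eqref{rates} holds for each fixed $f_0\in C_c^1(\R^6)$.
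The numbers $\beta$ and $p-3$ obtained below are very small, while a bounded example of the
same kind would need $\beta\ge\frac13$. What the results do show is that repulsion alone does
not imply free decay. A proof of \eqref{rates} must use more integrability of $f_0$ than the
linear theory requires, and it must lose a power in the amplitude. We do not treat the
relativistic system.

The mechanism is as follows. A cloud that evolves on the time scale $T$ feels its own field
when its density is comparable to $T^{-2}$. If its radius is $R$, that field has size $RT^{-2}$.
To violate \eqref{rates} we bring such clouds nearly to rest at larger and larger radii. This
requires an inward force, which does not exist in spherical symmetry. Inside a non-radial
shell, however, the field is nonzero and divergence-free. Its effect on slow particles
preserves volume to first order and is focusing to second order. We arrange for shells of radius
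$\lambda^k$ to leave the center on the time scales $\Lambda^k$. Each one slows all later shells,
so that they come to rest slightly further out.

Second-order focusing by quadrupole fields is the principle of alternating-gradient
accelerators \cite{CLS} and of the Paul trap \cite{Paul}, where the field is imposed from
outside. Constructions in which each scale prepares the next are familiar from fluid mechanics
\cite{CMZ,Tao}. The density estimate in Section \ref{density} follows the idea of \cite{BD}.

The theorems are proved in Section \ref{proofs} by assembling the lemmas of the preceding
sections. Until then, constants $c,C>0$ are independent of the small parameter $\eps$ and of the
index of the shell, and they may change from line to line.

\section{Convexity Estimates on Characteristics}

We begin with the symmetric case, using the convexity of radial characteristics as in
\cite{Horst,Pan}.

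\begin{lemma}\label{Lrad}
Let $f$ be a spherically-symmetric classical solution with $f_0\in C_c^1(\R^6)$ supported in
$\{|x|\le L\}$. Then $|E(t,x)|\le96Lt^{-2}$ for $t>0$ and $|x|\ge L$.
\end{lemma}

\begin{proof}
Let $m(s,r)$ be the charge in $\{|x|\le r\}$ at time $s$, so that $E=m(s,|x|)\Gamma(x)$. Fix
$t>0$ and $r\ge L$. Let $A$ be the set of particles with $|\mcX(t)|\le r$, and let $M=m(t,r)$ be
its charge. Along any characteristic with nonzero angular momentum, $R=|\mcX|$ satisfies
\[
\ddot R\ge m(s,R)R^{-2}\ge0 .
\]
By convexity, the particles of $A$ have $R(s)\le L+rs/t\le2L$ for $0\le s\le s_1:=Lt/r$.

Of any two particles in $A$, one lies in the closed ball whose radius is that of the other.
Hence $\int_A m(s,R)f_0\ge M^2/2$, and $I(s)=\int_AR(s)f_0$ satisfies $I''\ge M^2/(8L^2)$ on
$[0,s_1]$. It follows that
\[
\frac{M^2s_1^2}{32L^2}\le I(0)+I(s_1)-2I(s_1/2)\le3LM .
\]
Thus $M\le96Lr^2t^{-2}$.
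\end{proof}

Without symmetry, we replace convexity by a Sturm comparison for the difference of two
characteristics.

\begin{lemma}\label{Lsturm}
Let $0<a<\frac12$, and let $d$ be an $\R^3$-valued $C^2$ function on an interval in
$(0,\infty)$ with $|\ddot d|\le a(1-a)t^{-2}|d|$.
\begin{enumerate}
\item The function $D=|d|+t|\dot d|$ satisfies $D(t)\le\max(t/t_1,t_1/t)^2D(t_1)$.
\item If $d(t_1)=0$, then
\[
|d(t)|\ge(t/t_1)^a(t_1-t)|\dot d(t_1)|\ \ \text{for }t\le t_1,\qquad
|\dot d(t)|\ge(t_1/t)^a|\dot d(t_1)|\ \ \text{for }t\ge t_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $|\dot D|\le2D/t$. For the second, we may assume
$\dot d(t_1)\neq0$. Put
\[
y(t)=\frac{t_1}{1-2a}\Big|(t/t_1)^{1-a}-(t/t_1)^a\Big|,
\]
which solves $\ddot y=-a(1-a)t^{-2}y$ for $t\ne t_1$. Where $r=|d|$ is positive we have
$\ddot r\ge-|\ddot d|$, so $\dot ry-r\dot y$ is nondecreasing. This quantity tends to $0$ at
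$t_1$. Therefore $r/y$ does not decrease as $t$ moves away from $t_1$, and its limit at $t_1$ is
$|\dot d(t_1)|$. In particular $r$ has no other zero, and $r\ge|\dot d(t_1)|\,y$.

For $t<t_1$ we have $y\ge(t/t_1)^a(t_1-t)$, since $1-u^b\ge b(1-u)$ for $u,b\in(0,1)$. For
$t>t_1$ we have $\dot y\ge(t_1/t)^a$, and so
$|\dot d|\ge\dot r\ge r\dot y/y\ge(t_1/t)^a|\dot d(t_1)|$.
\end{proof}

\section{Shells and Scales}

Let $\eps>0$ be small and set
\[
\delta=\eps^{1/3},\qquad\theta=\eps^{10},\qquad\Lambda=\eps^{-100}.
\]
Define $a\in(0,\frac12)$ by $a(1-a)=4\delta$. Then $a\le8\delta$, and so $\theta^{-a}\le2$. We
also use a number $\lambda\in[1,2]$ and rotations $O_k\in SO(3)$, $k\ge0$. These are chosen in
Lemma \ref{Lmany}, and no constant before that lemma depends on them. It is convenient to take
$t=\theta$ as the initial time.

Let $Q=\operatorname{diag}(1,-1,0)$. Fix nontrivial, nonnegative functions
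$\chi\in C_c^\infty(0,1)$ and $\omega\in C_c^\infty(\frac12,1)$. Fix also
$h_0,h_1\in C_c^\infty(2,3)$ with
\[
h_0\ge|h_1|,\qquad\int h_1(u)\,du=0,\qquad\int u^2h_1(u)\,du\ne0 .
\]
Writing $\hat y=y/|y|$, we define the model shell by
\[
g(y,w)=\chi\Big(\frac{|y|-1}{\eps}\Big)\,\omega(\hat y\cdot\hat w)\,
\Big[h_0(|w|)+h_1(|w|)\,\hat y\cdot Q\hat y\Big].
\]
This function is smooth and even under $(y,w)\mapsto(-y,-w)$. It satisfies $0\le g\le C$,
$\Lip g\le C/\eps$ and $\|g\|_1\le C\eps$. On its support,
\begin{equation}\label{supp}
1\le|y|\le1+\eps,\qquad|w|\le3,\qquad|y+sw|\ge1+s\quad\text{for }s\ge0 .
\end{equation}

Put $T_k=\Lambda^k$ and $R_k=\lambda^k$. We say that we use \emph{$k$-units} when $t$, $x$ and
$v$ are measured in units of $T_k$, $R_k$ and $R_k/T_k$, while $f$, $\rho$ and $E$ are measured
in units of $T_kR_k^{-3}$, $T_k^{-2}$ and $R_kT_k^{-2}$. This change of units leaves \eqref{VP}
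invariant.

Let $\ell(t)=\min(t^{-1/2},t^{-5/2})$. We denote by $\mcC$ the set of continuous fields $E$ on
$[\theta,\infty)\times\R^3$ that are odd in $x$ and satisfy
\begin{equation}\label{class}
\Lip_xE(t)\le\delta\sum_{j\ge0}T_j^{-2}\ell(t/T_j).
\end{equation}
Summing geometric series, we find that in $k$-units such a field obeys
\begin{equation}\label{lip}
\Lip_xE(t)\le4\delta t^{-2},\qquad\Lip_xE(t)\le\delta\big(\ell(t)+e(t)\big),
\end{equation}
where
\[
e(t)=2\Lambda^{-1/2}t^{-5/2}+2\Lambda^{-3/2}t^{-1/2}.
\]
The two terms of $\delta e$ bound the contributions to \eqref{class} of $j<k$ and $j>k$,
respectively. Our choice of parameters gives
\begin{equation}\label{small}
e\le3\eps^{30}\ell\ \ \text{on }[\theta,2/\theta],\qquad
\int_{1/\theta}^{\theta\Lambda}t(\ell+e)\,dt\le C\eps^5 .
\end{equation}
Since the fields are odd, every Lipschitz bound also bounds $|E(t,x)|/|x|$. We use this
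repeatedly.

Given $E\in\mcC$, the \emph{$k$th shell} $f_k$ is the solution of the linear Vlasov equation
with field $E$ that, in $k$-units, satisfies
\[
f_k(\theta,x,v)=g(O_k^{\mathsf T}x,O_k^{\mathsf T}v).
\]
Thus $f_k$ is prescribed at the original time $\theta T_k$ and is transported both forward and
backward from there. Let $\rho_k$ be its density and $F_k=\Gamma*\rho_k$ its field.

We need three elementary facts about the Coulomb kernel. First, splitting the integral at a
suitable radius gives
\begin{equation}\label{interp}
\int\frac{\rho(y)}{|x-y|^{\alpha}}\,dy\le C\|\rho\|_1^{1-\alpha/3}\|\rho\|_\infty^{\alpha/3},
\qquad\alpha=2,\tfrac52 .
\end{equation}
Second,
\begin{equation}\label{holder}
|\Gamma(x)-\Gamma(x')|\le C|x-x'|^{1/2}\big(|x|^{-5/2}+|x'|^{-5/2}\big).
\end{equation}
Third, suppose that $\rho$ is supported in $\{|x|\le L\}$, with $\|\rho\|_\infty\le A$ and
$\Lip\rho\le AB$. Then $\Gamma*\rho$ is $C^1$, and splitting the singular integral at radius
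$1/B$ gives the standard bound
\begin{equation}\label{log}
\|\nabla\Gamma*\rho\|_\infty\le CA\log(2+BL).
\end{equation}

\section{Estimates on the Charge Density}\label{density}

In $k$-units we write $s=t-\theta$, and we define
\[
\bar\rho(t)=\begin{cases}(\theta/t)^{3a},&t\le\theta,\\
\min(1,\eps/s),&0<s\le1,\\
\eps s^{-3+3a},&s>1.\end{cases}
\]

\begin{lemma}\label{Lrho}
Let $E\in\mcC$. Then $F_k$ is odd and $C^1$ in $x$, and in $k$-units
\[
\|\rho_k(t)\|_\infty\le C\bar\rho(t),\qquad\|\nabla_xF_k(t)\|_\infty\le\delta\,\ell(t).
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ and let $U=\{v:f_k(t,x,v)\ne0\}$. We first show that $|U|\le C\bar\rho(t)$, which
bounds the density. By \eqref{lip}, Lemma \ref{Lsturm} applies to the difference of any two
characteristics.

Suppose $t\le\theta$. The map sending $v$ to the velocity at time $\theta$ multiplies distances
by at least $(t/\theta)^a$. It takes $U$ into $\{|w|\le3\}$, so $|U|\le C(\theta/t)^{3a}$.

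Suppose $t>\theta$. The map sending $v$ to the position at time $\theta$ multiplies distances
by at least $(\theta/t)^as$. It takes $U$ into the layer $\{1\le|y|\le1+\eps\}$. Hence
$|U|\le C\eps s^{-3}(t/\theta)^{3a}$, which is the required bound for $s>1$. For $s\le1$,
\eqref{lip} and \eqref{small} show that the particles of the shell have speed at most $4$. Then
$|U|\le C$. Moreover, the image of $U$ lies in the intersection of the layer with a ball of
radius $4s$, and this has volume at most $C\eps s^2$. Thus $|U|\le C\eps/s$.

Next, the origin is a stationary characteristic. The first part of Lemma \ref{Lsturm} therefore
bounds both the Lipschitz constant of $f_k(t)$ and the radius of its spatial support by
$(\eps^{-1}\max(t,1/t))^C$. The bound on $|U|$ gives
$\Lip\rho_k(t)\le C\bar\rho(t)\Lip f_k(t)$. By \eqref{log},
\[
\|\nabla_xF_k(t)\|_\infty\le C\bar\rho(t)\big(|\log\eps|+|\log t|\big).
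\]
Dividing the right side by $\ell(t)$ leaves at most $C\theta^{1/2}|\log\eps|$ for $t\le\theta$,
at most $C\eps^{1/2}|\log\eps|$ for $0<s\le1$, and at most $C\eps|\log\eps|$ for $s>1$. Each of
these is below $\delta$ when $\eps$ is small.

Finally, $g$ is even and $E$ is odd. So $\rho_k$ is even and $F_k$ is odd.
\end{proof}

We can now make the field self-consistent. We allow either finitely or infinitely many shells.

\begin{lemma}\label{Lfix}
For each $n\in\mathbb N\cup\{\infty\}$ there is $E\in\mcC$ with $E=\sum_{k=0}^nF_k$. The
gradient $\nabla_xE$ is continuous, each $f_k$ is $C^1$, and $f=\sum_{k=0}^nf_k$ solves
\eqref{VP} for $t\ge\theta$.
\end{lemma}

\begin{proof}
The set $\mcC$ is nonempty, convex, and closed under locally uniform convergence. Define
$\mcT E=\sum_{k=0}^nF_k$. In the original units, Lemma \ref{Lrho} reads
$\Lip_xF_k(t)\le\delta T_k^{-2}\ell(t/T_k)$. Hence $\mcT$ maps $\mcC$ into itself. The series
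and its gradient converge locally uniformly, and they do so uniformly over $E\in\mcC$.

The field $F_k(t,x)$ is the integral of $\Gamma(x-\mcX(t))$ against the prescribed state of the
shell. By \eqref{interp}, \eqref{holder} and Lemma \ref{Lrho}, on a bounded time interval a
change of size $h$ in the positions $\mcX(t)$ changes $F_k$ by $O(h^{1/2})$, uniformly over
$\mcC$. The characteristics depend continuously on $E$, and their speeds are locally bounded,
uniformly over $\mcC$. Thus $\mcT$ is continuous, and its range is locally bounded and
equicontinuous. The Arzel\`a--Ascoli and Schauder--Tychonoff theorems give a fixed point.

Each $\rho_k$ is locally Lipschitz in $(t,x)$, so each $\nabla_xF_k$ is continuous. Then
$\nabla_xE$ is continuous and the characteristic flow is $C^1$. The total charge is finite,
since that of $f_k$ is $R_k^3T_k^{-2}\|g\|_1$.
\end{proof}

From now on, $E$ denotes this fixed point.

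\section{Field Estimates within a Shell}

We now compute the field inside one shell to second order in $\eps$. Fix $k\le n$, use
$k$-units, and rotate the axes so that $O_k=I$. We take $s=t-\theta$ as the time variable and
write $z=(y,w)$. If the shell moved freely, its field would be
\[
F^0(s,x)=\int\Gamma(x-y-sw)\,g(z)\,dz .
\]
By \eqref{supp}, the ball $\{|x|<1+s\}$ contains none of the charge of this free shell.

\begin{lemma}\label{Lfree}
For $|x|<1+s$ we have $F^0(s,x)=\eps\kappa(s)Qx$, where
$|\kappa(s)|+|\kappa'(s)|\le C(1+s)^{-3}$. The function
\[
K(s)=\int_s^\infty(s'-s)\kappa(s')\,ds'
\]
satisfies $K(0)=0$, and
\[
\gamma:=-\int_0^\infty s\kappa(s)K(s)\,ds\in[c,C].
\]
\end{lemma}

\begin{proof}
The part of $g$ that contains $h_0$ is spherically-symmetric, so it creates no field in the
empty ball. The potential of the other part is linear in the trace-free symmetric matrix $Q$,
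and it is unchanged when $x$ and $Q$ are rotated together. A linear function of $Q$ that is
invariant under rotations about $x\neq0$ is a multiple of $x\cdot Qx$. Hence this potential
equals $\phi(s,|x|)\,x\cdot Qx$ for some $\phi$. It is harmonic in the empty ball, which forces
$\phi$ to be independent of $|x|$ there. This gives the stated form of $F^0$, with
\begin{equation}\label{kappa}
\eps\kappa(s)Q=\int\nabla\Gamma(y+sw)\,g(z)\,dz,\qquad
\nabla\Gamma(x)=\frac{I-3\hat x\otimes\hat x}{|x|^3}.
\end{equation}
The bounds on $\kappa$ and $\kappa'$ follow from \eqref{supp} and $\|g\|_1\le C\eps$.

To compute $K(0)=\int_0^\infty s\kappa\,ds$, note that
\[
\int_0^\infty s\nabla\Gamma(y+sw)\,ds=|w|^{-2}\int_0^\infty s\nabla\Gamma(y+s\hat w)\,ds .
\]
Integrating in polar coordinates for $w$ produces the factor $\int h_1=0$. So $K(0)=0$. Since
$K''=\kappa$, an integration by parts gives
\[
\gamma=\int_0^\infty sK'(s)^2\,ds-\tfrac12K(0)^2=\int_0^\infty sK'(s)^2\,ds\le C .
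\]
Finally, $\int_{S^2}(I-3\hat y\otimes\hat y)(\hat y\cdot Q\hat y)\,d\hat y=-\frac{8\pi}5Q$. Thus
\eqref{kappa} and $\int u^2h_1\ne0$ give $|\kappa(0)|\ge c$. As $|\kappa'|\le C$, we have
$|K''|\ge c/2$ on an interval whose length is independent of $\eps$. Therefore $\gamma\ge c$.
\end{proof}

The shell is deformed by its own field. The leading displacement and the field that it causes
are
\[
\xi^0(s,z)=\int_0^s(s-s')F^0(s',y+s'w)\,ds',\qquad
F^1(s,x)=-\int\nabla\Gamma(x-y-sw)\,\xi^0(s,z)\,g(z)\,dz .
\]
For $|x|<1+s$, the field $F^1$ is odd and divergence-free in $x$, because $\xi^0$ is odd in $z$
and $\dv\Gamma=0$ away from the origin. Put
\[
S=1/\theta,\qquad\sigma(s)=\min(s^{-1},s^{-3}),\qquad\zeta(s)=\min(s^{4/3},s),\qquad
\nu(s)=\min(s^{-2/3},s^{-3}).
\]

\begin{lemma}\label{Lexp}
Let $0<s\le S$. For $|x|\le1+s/2$ we have
\begin{equation}\label{exp}
|\nabla_xF^1(s,x)|\le C\eps^2\nu(s),\qquad
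\big|E(s,x)-\eps\kappa(s)Qx-F^1(s,x)\big|\le C\eps^{5/2}\nu(s)|x| .
\end{equation}
Moreover, $|E(s,x)|\le C\eps\nu(s)|x|$ for all $|x|\le2$.
\end{lemma}

\begin{proof}
Write $E=F_k+G$, where $G$ is the field of all other shells. By Lemma \ref{Lrho} and
\eqref{small},
\begin{equation}\label{G}
|G(s,x)|\le3\eps^{30}\ell(s)|x|\le3\eps^{25}\nu(s)|x| .
\end{equation}
Lemma \ref{Lrho} also applies to the zero field. Since $S^{a}\le2$, both $\rho_k$ and the
density $\rho^0$ of the free shell are at most $C\eps\sigma(s)$. By \eqref{interp},
\begin{equation}\label{Fsup}
|F_k|+|F^0|\le C\eps\sigma^{2/3}.
\end{equation}

Let $Y(s,z)=Y^0+\xi(s,z)$ be the position of the particle that starts from $z$, where
$Y^0=y+sw$. By \eqref{lip} and \eqref{small} we have $|Y|\le C(1+s)$, and so
$|G(s,Y)|\le C\eps^{25}\sigma^{2/3}$. Integrating twice, we find
\[
|\xi|+|\xi^0|\le C\eps\zeta(s).
\]
Next, we express $F_k(s,Y)$ and $F^0(s,Y^0)$ as integrals against $g$. Then \eqref{holder} and
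\eqref{interp} give
\[
|F_k(s,Y)-F^0(s,Y^0)|\le C(\eps\zeta)^{1/2}\,\eps\sigma^{5/6}\le C\eps^{3/2}\sigma^{2/3}.
\]
Integrating twice more yields
\[
|\xi-\xi^0|\le C\eps^{3/2}\zeta(s).
\]

Now let $|x|\le1+s/2$. Then $|x-Y^0|\ge s/2$ while $|\xi|\le C\eps s$, so every point between
$Y^0$ and $Y$ lies at a comparable distance from $x$. We also have
\[
\int|x-Y^0|^{-4}g\,dz\le C\eps\,\sigma(s)/s .
\]
For $s\le1$ this follows from the bound on $\rho^0$, and for $s\ge1$ it follows from
$\|g\|_1\le C\eps$. Since $\zeta\sigma/s=\nu$, the first estimate in \eqref{exp} follows. By
Taylor's theorem,
\[
\big|\nabla_x(F_k-F^0-F^1)\big|\le
C\int\Big(|\xi-\xi^0|+\frac{|\xi|^2}{s}\Big)\frac{g\,dz}{|x-Y^0|^4}\le C\eps^{5/2}\nu(s).
\]
All three fields vanish at $x=0$. Together with \eqref{G} and Lemma \ref{Lfree}, this proves the
second estimate in \eqref{exp}.

The last claim follows from \eqref{exp} when $|x|\le1+s/2$. Otherwise $s<2$ and $|x|>1$, and it
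follows from \eqref{G} and \eqref{Fsup}.
\end{proof}

\section{Asymptotic Behavior of Backward Characteristics}

Our goal is to show that all shells come from one bounded set. We first follow a slow particle
backward across the interval $[\theta T_k,\theta T_{k+1}]$, which is $[\theta,\theta\Lambda]$ in
$k$-units.

\begin{lemma}\label{Lone}
There is an odd $C^1$ vector field $W$ on $\{|b|\le1+3\eps\}$, depending only on $\eps$, with
\[
|\nabla W|\le C,\qquad\dv W=-2\gamma,
\]
for which the following holds. Let $k\le n$ and use $k$-units. Suppose that a characteristic
satisfies
\[
\mcX(\theta\Lambda)=b,\qquad|b|\le1+3\eps,\qquad|\mcV(\theta\Lambda)|\le3|b|/\Lambda .
\]
Then $|\mcX|\le2$ on $[\theta,\theta\Lambda]$. Furthermore, with
$W_k(b)=O_kW(O_k^{\mathsf T}b)$,
\[
\big|\mcX(\theta)-b-\eps^2W_k(b)\big|\le C\eps^{7/3}|b|,\qquad|\mcV(\theta)|\le C\eps|b| .
\]
\end{lemma}

\begin{proof}
We may take $O_k=I$. For $\theta\le t\le\theta\Lambda$,
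\[
\mcX(t)=b-(\theta\Lambda-t)\mcV(\theta\Lambda)
+\int_t^{\theta\Lambda}(t'-t)E(t',\mcX(t'))\,dt'.
\]
The middle term is at most $3\theta|b|$. By \eqref{lip} and \eqref{small}, the integral is at
most $C\delta\sup|\mcX|$. Hence $\sup|\mcX|\le\frac32|b|\le2$.

By \eqref{small} again, the times beyond $S+\theta$ contribute $O(\eps^5|b|)$ to both the
position and the velocity. Thus $x(s)=\mcX(s+\theta)$ satisfies
\begin{equation}\label{duh}
x(s)=b+\int_s^S(s'-s)E(s',x(s'))\,ds'+O(\eps^5|b|),\qquad0\le s\le S .
\end{equation}
Both $\nu$ and $s\nu$ are integrable on $(0,\infty)$. So the last claim of Lemma \ref{Lexp}
gives
\[
|x(s)-b|\le C\eps|b|,\qquad|\dot x(0)|\le C\eps|b| .
\]

Consequently there is $s_0=C_1\eps$, with $C_1\ge6$ a fixed constant, such that $x(s)$ and $b$
lie in $\{|x|\le1+s/2\}$ for $s_0\le s\le S$. The times $s'\le s_0$ contribute only
$O(\eps s_0^{4/3}|b|)=O(\eps^{7/3}|b|)$ to \eqref{duh}. The same is true if $E$ is replaced there
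by $\eps\kappa Qx$. For $s'\ge s_0$ we insert \eqref{exp}. Since
$\int_S^\infty s|\kappa|\,ds\le C\eps^{10}$, we first obtain
\[
x(s)=b+\eps K(s)Qb+O(\eps^2|b|).
\]
We substitute this back into \eqref{duh} at $s=0$. In the term containing $F^1$ we replace
$x(s')$ by $b$, which costs $O(\eps^3|b|)$. The result is
\[
x(0)=b+\eps K(0)Qb+\eps^2\Big(\int_0^\infty s\kappa K\,ds\Big)Q^2b
+\int_{s_0}^SsF^1(s,b)\,ds+O(\eps^{7/3}|b|).
\]
As $K(0)=0$, the lemma holds with
\[
W(b)=-\gamma Q^2b+\eps^{-2}\int_{s_0}^SsF^1(s,b)\,ds .
\]
The gradient bound follows from \eqref{exp}. Because $F^1$ is divergence-free,
$\dv W=-\gamma\operatorname{tr}Q^2=-2\gamma$.
\end{proof}

One shell contracts volume in backward time, but it need not contract every direction. We remedy
this by rotating successive shells.

\begin{lemma}\label{Lmany}
There are $c_0>0$, $N\in\mathbb N$ and an $N$-periodic sequence $(O_k)$, all independent of
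$\eps$, such that the following holds with $\lambda=1+c_0\eps^2$ and $\eps$ sufficiently small.
Consider any characteristic in the support of $f_k$, $k\le n$. For $0\le j\le k$, let
$(b_j,v_j)$ be its position and velocity at time $\theta T_j$, measured in $j$-units. Then
\[
|b_j|\le(1+2\eps)\Big(1-\tfrac12Nc_0\eps^2\Big)^{\lfloor(k-j)/N\rfloor},\qquad
|v_j|\le\min(3,3|b_j|).
\]
\end{lemma}

\begin{proof}
Choose $c_0>0$ such that $3c_0\le\frac23\gamma$ for all small $\eps$. For $0<r\le1+3\eps$, define
$\varphi_r(u)=W(ru)\cdot u/r$ on $S^2$. These functions have a common Lipschitz constant that is
independent of $\eps$. By the divergence theorem, each has mean $-\frac23\gamma\le-3c_0$.

Choose $O_0,\dots,O_{N-1}$ so that their empirical measure is sufficiently close to the Haar
measure of $SO(3)$ in the Kantorovich distance. Then, for all $r$ and $u$, the average of
$\varphi_r(O_i^{\mathsf T}u)$ over $i$ is at most $-2c_0$. Extend the sequence periodically. For
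any $N$ consecutive indices we obtain
\begin{equation}\label{avg}
\sum_iW_i(b)\cdot b\le-2Nc_0|b|^2,\qquad|b|\le1+3\eps .
\end{equation}
In the rest of this proof, constants may depend on $N$.

By \eqref{supp}, $|b_k|\le1+\eps$ and $|v_k|\le\min(3,3|b_k|)$. Suppose that $|b_{j+1}|\le1+2\eps$
and $|v_{j+1}|\le3|b_{j+1}|$. In $j$-units this state is
$(\lambda b_{j+1},\lambda v_{j+1}/\Lambda)$, so Lemma \ref{Lone} applies and gives
\begin{equation}\label{step}
b_j=b_{j+1}+\eps^2\big(c_0b_{j+1}+W_j(b_{j+1})\big)+O(\eps^{7/3}|b_{j+1}|),\qquad
|v_j|\le C\eps|b_j| .
\end{equation}
Thus the velocity condition is preserved, and each step moves the position by at most
$C\eps^2|b_{j+1}|$.

Starting from any $j$ with $|b_j|\le1+\eps$, we may therefore take up to $N$ steps without
leaving $\{|b|\le1+2\eps\}$. If $j\ge N$, the Lipschitz bound on $W$ gives
\[
b_{j-N}=b_j+\eps^2\Big(Nc_0b_j+\sum_{i=j-N}^{j-1}W_i(b_j)\Big)+O(\eps^{7/3}|b_j|).
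\]
By \eqref{avg},
\[
|b_{j-N}|^2\le\big(1-2Nc_0\eps^2+C\eps^{7/3}\big)|b_j|^2 .
\]
For small $\eps$ this implies $|b_{j-N}|\le(1-\frac12Nc_0\eps^2)|b_j|$. Iterating from $j=k$
proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{proofs}

We now fix $\eps$, $\lambda$ and $(O_k)$ as in Lemma \ref{Lmany}, and we allow constants to
depend on them. Put
\[
\beta=\frac{\log\lambda}{\log\Lambda}\in\Big(0,\frac13\Big),
\]
so that $R_k=T_k^\beta$. We continue to use $t=\theta$ as the initial time. The theorems follow
after translating time by $\theta$.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $n=\infty$ in Lemma \ref{Lfix} and let $f_0=f(\theta)$. Apply Lemma \ref{Lmany} with $j=0$.
The supports of the $f_k(\theta)$ lie in $\{|x|\le2,\ |v|\le3\}$, and they shrink to the origin
of $\R^6$ as $k\to\infty$. Hence $f_0$ is a locally finite sum of $C^1$ functions away from the
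origin.

The flow preserves measure, so the norms of each shell can be computed from its prescribed
state. This gives
\begin{equation}\label{norms}
\|f_k\|_1=T_k^{3\beta-2}\|g\|_1,\qquad
\|f_k\|_p^p=T_k^{\,p-3-\beta(3p-6)}\|g\|_p^p,\qquad
\|f_k\|_\infty=T_k^{1-3\beta}\|g\|_\infty .
\end{equation}
Thus $\sum_k\|f_k\|_p<\infty$ whenever $p<\frac{3-6\beta}{1-3\beta}$. This number exceeds $3$,
and we fix $p$ between the two.

Given $t\ge\theta$, choose $k\ge1$ with $\theta T_{k-1}\le t\le\theta T_k$. By Lemmas \ref{Lone}
and \ref{Lmany}, at time $t$ the whole $k$th shell lies in the ball of radius $r=2R_{k-1}\ge2$.
Since $r\le Ct^\beta$ and $T_k$ is comparable to $t$,
\begin{equation}\label{mass}
\int_{|x|\le r}\rho(t,x)\,dx\ge c\,t^{3\beta-2}.
\end{equation}
H\"older's inequality now gives $\|\rho(t)\|_q\ge ct^{-2+3\beta/q}$. Gauss's law gives
\[
\sup_{|x|=r}|E(t,x)|\ge r^{-2}\int_{|x|\le r}\rho(t,x)\,dx\ge c\,t^{\beta-2}.
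\]
The upper bounds follow from \eqref{lip} and $\dv E=4\pi\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a characteristic in the support of $f_k$, and use $k$-units for $t\ge\theta$. By
\eqref{interp} and Lemma \ref{Lrho}, the field of each shell is at most $C\bar\rho^{2/3}$ in its
own units. The function $\bar\rho^{2/3}$ is integrable on $(0,\infty)$. Converting units, we find
\[
\sum_{j\ge k}\int_\theta^\infty\|F_j(t)\|_\infty\,dt\le C\sum_{i\ge0}(\lambda/\Lambda)^i\le C .
\]
The shells with $j<k$ exert a total force of at most $Ct^{-5/2}|\mcX|$. As
$\int_\theta^\infty t^{-5/2}(1+t)\,dt<\infty$, Gronwall's inequality shows that $|\mcV|\le C$,
uniformly in $k$. The acceleration is then integrable in time, and so $\mcV$ has a limit. In the
original units this limit has size at most $CT_k^{\beta-1}$. The only other characteristic in
the support of $f$ is the stationary one.

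By dominated convergence, the spatial average converges weakly to the distribution $\mu$ of the
limiting velocities. From \eqref{norms},
\[
\mu\big(\{|v|\le CT_k^{\beta-1}\}\big)\ge c\,T_k^{3\beta-2}.
\]
For $0<r\le1$, take the smallest $k$ with $CT_k^{\beta-1}\le r$. Then
\[
\mu(\{|v|\le r\})\ge c\,r^{\frac{2-3\beta}{1-\beta}}\ge c\,r^{2-\beta}.
\]
A density in $L^3$ would give $\mu(\{|v|\le r\})\le Cr^2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first part is Lemma \ref{Lrad} with $L=2$. For the second, take $n\ge1$ finite in Lemma
\ref{Lfix}. The resulting solution is classical. By Lemma \ref{Lmany}, its datum $f_0^n$ belongs
to $C_c^1(\R^6)$ and is supported in $\{|x|\le2,\ |v|\le3\}$. By \eqref{norms},
\[
\|f_0^n\|_p\le C,\qquad c\,T_n^{1-3\beta}\le\|f_0^n\|_\infty\le C\,T_n^{1-3\beta}.
\]
At $t=\theta T_n$ the estimate \eqref{mass} holds as before. Therefore
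\[
t^2\sup_{|x|\ge2}|E^n(t,x)|\ge c\,T_n^\beta,\qquad t^3\|\rho^n(t)\|_\infty\ge c\,T_n .
\]
Since $T_n\ge c\|f_0^n\|_\infty^{1+3\beta}$, both stated inequalities follow with
$t_n=\theta(T_n-1)$.
\end{proof}

\end{document}
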